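\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{$L^p$ bounds for the projection onto cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

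\begin{abstract}
We prove sharp $L^p$ estimates for the orthogonal projection onto cusp forms for $\SL_2(\Z)$ and for $\SL_2(\F_q[T])$, $q$ odd. At frequency $\lam$ its norm is $\lam^{\sigma(p)+o(1)}$, where $\sigma(p)=\max\{0,3|\frac1p-\frac12|-\frac12\}$. The projection is thus unbounded for $p\notin[\frac32,3]$, while for $\frac32<p<3$ its growth is at most logarithmic. For $\F_q[T]$ the result is unconditional. For $\Z$ the lower bounds and the cases $p=1,\infty$ are unconditional, and the other upper bounds assume the generalized Riemann hypothesis. For $\PGL_n$ over any global function field and $p$ near $2$, we show that the norm grows at most linearly with the genus and the degree of the level.
\end{abstract}

\maketitle

\section{Introduction}

Let $\oo$ be $\Z$ or $\F_q[T]$ with $q$ odd, and let $K$ be $\R$ or $\F_q((1/T))$ respectively, with $|T|=q$. Let $G=\SL_2(K)$ and let $X=\SL_2(\oo)\backslash G$ carry its invariant probability measure. A function $f$ on $X$ is cuspidal if its constant term
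\[
f_0(g)=\int_{K/\oo}f(u(\xi)g)\,d\xi,\qquad u(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},
\]
vanishes. The spectral theory of automorphic forms starts from the orthogonal decomposition
\begin{equation}\label{e:dec}
f=Pf+Ef+\int_Xf,\qquad f\in L^2(X),
\end{equation}
where $P$ projects onto the cuspidal functions and $E$ onto the continuous spectrum \cite{Lang,MW95}. Our aim is to find out how much of (\ref{e:dec}) survives in $L^p(X)$.

To make the question quantitative we smooth at scale $1/\lam$, where $\lam\ge2$. Let $G_\lam$ be the set of $g\in G$ such that all entries of $g-1$ have absolute value at most $1/\lam$. If $\oo=\F_q[T]$, we take $\lam$ to be a power of $q$ and let $H_\lam$ be the average of the right translations by the group $G_\lam$. If $\oo=\Z$, we put $H_\lam=e^{-\cL/\lam^2}$, where $\cL=-X_1^2-X_2^2-X_3^2$ is the Laplacian on $X$ built from
\[
X_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad X_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad X_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
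\]
In both cases $H_\lam$ is selfadjoint, commutes with $P$ and $E$, and is a contraction on every $L^p$. The problem is to determine the growth of $\|PH_\lam\|_{p\to p}$ as $\lam\to\infty$.

For functions of the Laplacian on symmetric and locally symmetric spaces there is a well developed $L^p$ theory, see \cite{CS74,DST88,T89,W07}. It concerns multipliers that are holomorphic near the continuous spectrum. The Maass cusp forms have eigenvalues embedded in that spectrum, so such multipliers cannot separate them from the Eisenstein series. For infinitely smooth functions, Lapid \cite{Lap13} studied the spectral decomposition of the Harish-Chandra Schwartz space.

Lindenstrauss and Venkatesh \cite{LV07} combined a Hecke operator with the wave group to produce operators with cuspidal image. Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ21} developed this idea to isolate a prescribed cuspidal representation, and Cai and Xu \cite{CX21} treated function fields. These constructions do not approximate $P$ in norm.

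To our knowledge it has been open, for each $p\ne2$ in $(1,\infty)$, whether $P$ is bounded on $L^p$, even if an arbitrarily small loss of derivatives is allowed. We show that with such a loss the correct range is $\frac32\le p\le3$. The upper bounds come from approximating $P$ by polynomials in Hecke operators, in the following sense.

\begin{assumption}\label{a:main}
Let $\Pi$ be a contraction on $L^2$ of a finite measure space, and let $a,c>0$ and $D\ge1$. Assume that for each $N\ge D^2$ there is an operator $A_N$ with the following two properties.

\textup{(a)} ($L^2$ estimate) $\ \|A_N-\Pi\|_{2\to2}\le cDN^{-1/2}$.

\textup{(b)} ($L^1$ and $L^\infty$ estimate) $\ \|A_N\|_{1\to1}+\|A_N\|_{\infty\to\infty}\le cN^a$.
\end{assumption}

\begin{theorem}\label{t:abs}
Suppose $\Pi$ satisfies Assumption \ref{a:main}. If $\theta:=|1-2/p|<1/(2a+1)$, then $\|\Pi\|_{p\to p}\le CD^{2a\theta}$, where $C$ depends only on $a,c,p$.
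\end{theorem}

This is a standard interpolation argument, and the work lies in constructing the $A_N$. For $\Pi=PH_\lam$ we achieve $a=1$, which turns out to be optimal. Put
\[
\sigma(p)=\max\Big\{0,\ 3\Big|\frac1p-\frac12\Big|-\frac12\Big\}.
\]
By GRH we mean the Riemann hypothesis for $\zeta(s)$, $L(s,\phi)$ and $L(s,\Sym^2\phi)$, where $\phi$ runs over the Maass and holomorphic Hecke cusp forms of level one. Implied constants may depend on $p,q,\eps$ and the rank of the group.

\begin{theorem}\label{t:sl2}
Let $1\le p\le\infty$ and $\eps>0$.

\textup{(i)} For all large $\lam$ we have $\|PH_\lam\|_{p\to p}\gtrsim\lam^{\sigma(p)-\eps}$. In particular $P$ is unbounded on $L^p(X)$ if $p<\frac32$ or $p>3$.

\textup{(ii)} If $p=1$ or $\infty$, then $\|PH_\lam\|_{p\to p}\lesssim\lam(\log\lam)^3$.

\textup{(iii)} Let $\oo=\F_q[T]$, or let $\oo=\Z$ and assume GRH. Then $\|PH_\lam\|_{p\to p}\lesssim\lam^{\sigma(p)+\eps}$. Moreover,
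\begin{equation}\label{e:log}
\|PH_\lam\|_{p\to p}\lesssim(\log\lam)^{|2-4/p|},\qquad \tfrac32<p<3.
\end{equation}
\end{theorem}

\begin{remark}
For $\oo=\Z$ we cannot prove (iii) unconditionally. Without GRH, interpolating (ii) with the $L^2$ bound gives only the exponent $|1-2/p|+\eps$. For either ring, we do not know whether the logarithm in (\ref{e:log}) can be removed.
\end{remark}

Theorem \ref{t:abs} also applies in higher rank. Let $F$ be the function field of a smooth, projective, geometrically connected curve $\mathcal C$ of genus $\mathsf g$ over $\F_q$, where now $q$ is arbitrary. For an effective divisor $\nn$ let $\mathbf K(\nn)$ be the principal congruence subgroup of level $\nn$. Equip
\[
X_\nn=\PGL_n(F)\backslash\PGL_n(\mathbb A_F)/\mathbf K(\nn)
\]
with the finite measure induced by Haar measure.

\begin{theorem}\label{t:gln}
For every $n\ge2$ there is $\theta_n>0$ such that, whenever $|1-2/p|<\theta_n$, the projection $P$ onto the cusp forms on $X_\nn$ satisfies
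\[
\|P\|_{p\to p}\le C\,(\mathsf g+\deg\nn+2).
\]
The constant $C$ depends only on $n,p,q$.
\end{theorem}

\subsection{Approximation by Hecke operators}
The adjoint $L$-function of an Eisenstein series has a pole at $s=1$, and that of a cusp form does not. An average of the corresponding Hecke operators over primes of size $N$ therefore distinguishes the two. Detecting poles by such averages is the idea behind Langlands' proposal \cite{L04}, see also \cite{V04}. We use it at the level of operator norms, where the Riemann hypothesis supplies the rate $N^{-1/2}$.

The plain average does not converge in norm, because the adjoint $L$-function of an Eisenstein series has further poles on the line $\Re s=1$. For $\SL_2$ we cancel them with an average of standard Hecke operators over primes of size $N^2$. This correction also has $L^\infty$ norm $O(N)$, so nothing is lost. For $\PGL_n$ we use Newton's identities instead, and remove the nontempered spectrum in stages.

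In Section \ref{s:Lp} we prove Theorem \ref{t:abs} and reduce Theorem \ref{t:sl2} to the estimates of the later sections. Sections \ref{s:Z} and \ref{s:ff} verify Assumption \ref{a:main}, and the latter contains the proof of Theorem \ref{t:gln}. Section \ref{s:inf} treats $p=\infty$. Section \ref{s:low} derives the lower bounds from a third moment estimate for lattice points.

\section{Proof of the $L^p$ bounds}\label{s:Lp}

\subsection{Proof of Theorem \ref{t:abs}}
Let $N_k=4^kD^2$. By Assumption \ref{a:main} (a), $A_{N_0}$ has $L^2$ norm at most $1+c$, and $A_{N_{k+1}}-A_{N_k}$ has $L^2$ norm at most $2c\,2^{-k}$. By (b) and the Riesz--Thorin theorem,
\[
\|A_{N_0}\|_{p\to p}\lesssim D^{2a\theta},\qquad
\|A_{N_{k+1}}-A_{N_k}\|_{p\to p}\lesssim2^{-k(1-\theta)}(4^kD^2)^{a\theta}.
\]
Since $2a\theta<1-\theta$, the sequence $A_{N_k}$ converges in norm on $L^p$ to an operator of norm $O(D^{2a\theta})$. By (a) the limit agrees with $\Pi$ on $L^2\cap L^p$. \qed

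\subsection{Proof of Theorem \ref{t:sl2}}
Parts (i) and (ii) are proved in Sections \ref{s:low} and \ref{s:inf}. Under the hypothesis of (iii), Lemmas \ref{l:Z} and \ref{l:Fq} show that $PH_\lam$ satisfies Assumption \ref{a:main} with $a=1$, $D\asymp\log\lam$ and $c$ independent of $\lam$. Theorem \ref{t:abs} then gives (\ref{e:log}).

For $p\ge3$ we interpolate between (\ref{e:log}) at some $p_0<3$ and (ii). This gives the exponent $1-p_0/p+\eps$, and we let $p_0$ approach $3$. The case $p\le\frac32$ follows by duality. \qed

\subsection{Sobolev spaces}
For $\oo=\Z$ let $W^{s,p}(X)=(1+\cL)^{-s/2}L^p(X)$.

\begin{theorem}
Let $1<p<\infty$. If $0\le s<\sigma(p)$, then $P$ is not bounded from $W^{s,p}(X)$ to $L^p(X)$. Under GRH it is bounded for every $s>\sigma(p)$.
\end{theorem}

\begin{proof}
The heat semigroup is analytic on $L^p$, so $\|(1+\cL)^{s/2}H_\lam\|_{p\to p}\lesssim\lam^s$. The first claim thus follows from Theorem \ref{t:sl2} (i). The second follows from (iii) and the formula
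\[
P(1+\cL)^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-t}t^{s/2-1}Pe^{-t\cL}\,dt.\qedhere
\]
\end{proof}

\section{$L^2$ estimates: The modular group}\label{s:Z}

We regard the points of $X$ as lattices $x=\oo^2g$ of row vectors, and we write $Qf=f-\int_Xf$, so that $Q=P+E$. In this section $\oo=\Z$. The Hecke operators are
\begin{equation}\label{e:hecke}
T_mf(x)=|m|^{-1/2}\sum_{x'\subset x,\ [x:x']=m}f(x'/\sqrt m).
\end{equation}
For a prime $\ell$ put $U_\ell=T_\ell$ and $U_{\ell^e}=T_{\ell^e}-T_{\ell^{e-2}}$ for $e\ge2$. If $T_\ell$ has eigenvalue $\alpha+\alpha^{-1}$, then $U_{\ell^e}$ has eigenvalue $\alpha^e+\alpha^{-e}$. For a prime power $m$ the sum in (\ref{e:hecke}) has at most $2|m|$ terms. Since $U_m$ is selfadjoint,
\begin{equation}\label{e:U}
\|U_m\|_{1\to1}=\|U_m\|_{\infty\to\infty}\le4|m|^{1/2}.
\end{equation}

We need the following form of the prime number theorem, whose proof is given at the end of the section. Let $\tilde w(s)=\int_0^\infty w(y)y^{s-1}dy$.

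\begin{lemma}\label{l:pnt}
Assume GRH. Let $L(s)$ be one of $L(s,\phi)$, $L(s,\Sym^2\phi)$ or $\zeta(s-i\tau)$ with $\tau\in\R$. Let $\mathfrak q\ge3$ be its analytic conductor, and write $-L'/L(s)=\sum\Lambda_L(m)m^{-s}$. Then for $w\in C_0^\infty(0,\infty)$ and $N\ge1$,
\[
\sum_m\frac{\Lambda_L(m)}m\,w\Big(\frac mN\Big)=R+O_w(N^{-1/2}\log\mathfrak q),
\]
where $R=0$ in the first two cases and $R=N^{i\tau}\tilde w(i\tau)$ in the third.
\end{lemma}

\begin{lemma}\label{l:Z}
Under GRH, $PH_\lam$ satisfies Assumption \ref{a:main} with $a=1$, $D=2+\log\lam$ and an absolute constant $c$.
\end{lemma}

\begin{proof}
Fix $w\in C_0^\infty(1,2)$ with $\tilde w(0)=1$. With $\Lambda$ the von Mangoldt function, define
\[
V_N=\sum_m\frac{\Lambda(m)}m\,w\Big(\frac mN\Big)(I+U_{m^2})-\frac12\sum_m\frac{\Lambda(m)}m\,w\Big(\frac{\sqrt m}N\Big)U_m
\]
and $A_N=(I-V_N)QH_\lam$. Property (b) with $a=1$ follows from (\ref{e:U}) and Chebyshev's bound.

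To prove (a), we decompose $QL^2(X)$ under $G$ and the Hecke operators. The Casimir operator $\Omega=X_3^2-X_1^2-X_2^2$ acts on each component by a scalar $\omega$. The conductors that occur below satisfy $\log\mathfrak q\lesssim\log(2+|\omega|)$. We apply Lemma \ref{l:pnt} to the first sum at scale $N$, and to the second at scale $N^2$ with the weight $\frac12w(\sqrt y)$, whose Mellin transform is $\tilde w(2s)$.

\smallskip
\noindent{\bf Case a.} The component is generated by a cusp form $\phi$. Then $\Lambda(m)(I+U_{m^2})$ acts as $\Lambda_L(m)$ for $L=L(s,\Sym^2\phi)$, and $\Lambda(m)U_m$ acts as $\Lambda_L(m)$ for $L=L(s,\phi)$. Hence $V_N$ acts as $O(N^{-1/2}\log(2+|\omega|))$.

\smallskip
\noindent{\bf Case b.} The component consists of Eisenstein series with parameter $\frac12+it$. Then $\omega=1+4t^2$, and $U_m$ acts as $m^{it}+m^{-it}$. With the same error as in Case a, $V_N$ acts as
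\[
\Big(1+\sum_\pm N^{\pm2it}\tilde w(\pm2it)\Big)-\sum_\pm N^{\pm2it}\tilde w(\pm2it)=1.
\]

On vectors of a fixed weight in a component, $\cL$ also acts as a scalar. This scalar is at least $|\omega|$, because $\pm\Omega\le\cL$. Therefore
\[
\|(V_NQ-E)H_\lam\|_{2\to2}\lesssim N^{-1/2}\sup_\omega e^{-|\omega|/\lam^2}\log(2+|\omega|)\lesssim N^{-1/2}\log\lam.
\]
Since $A_N-PH_\lam=(E-V_NQ)H_\lam$, this proves (a).
\end{proof}

\subsection{Proof of Lemma \ref{l:pnt}}
The sum equals
\[
-\frac1{2\pi i}\int_{\Re s=2}\frac{L'}L(s)\,\tilde w(s-1)N^{s-1}\,ds.
\]
In level one the first two $L$-functions are entire \cite{GJ78}, and their gamma factors have no poles in $\Re s>0$. Move the contour to $\Re s=\frac14$. The pole of $\zeta$ contributes $R$.

By \cite[Proposition 5.7]{IK} there are $O(\log(\mathfrak q(2+|t|)))$ zeros with ordinate within $1$ of $t$. Under GRH the same proposition bounds $L'/L(\frac14+it)$ by this quantity. Since $\tilde w$ decays rapidly on vertical lines, the zeros contribute $O(N^{-1/2}\log\mathfrak q)$ and the new contour contributes $O(N^{-3/4}\log\mathfrak q)$. \qed

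\section{$L^2$ estimates: Function fields}\label{s:ff}

\subsection{Parameters}
We work on $X_\nn$, and put $D=\mathsf g+\deg\nn+2$ and $\mathcal C^\circ=\mathcal C\setminus\operatorname{supp}\nn$. By \cite{MW89,MW95}, $L^2(X_\nn)$ is a direct integral of joint eigenspaces of the Hecke operators at the places of $\mathcal C^\circ$. Each eigenspace has a \emph{parameter} $\{(\pi_i,s_i)\}$. Here $\pi_i$ is a unitary cuspidal representation of $\GL_{n_i}(\mathbb A_F)$ with a vector fixed by the principal congruence subgroup of level $\nn$, and $\sum n_is_i=n$. The Satake parameters at $v$ are
\begin{equation}\label{e:satake}
\alpha\,q_v^{(s_i+1-2k)/2},\qquad1\le k\le s_i,
\end{equation}
where $q_v=q^{\deg v}$ and $\alpha$ runs over the Satake parameters of $\pi_{i,v}$. The cusp forms are exactly the part whose parameter is a single pair $(\pi,1)$.

By Lafforgue's theorem \cite{Laf02}, due to Drinfeld in rank two, $\pi_i$ corresponds to an irreducible lisse Weil sheaf $\cF_i$ on $\mathcal C^\circ$. This sheaf is pure of weight zero and has the same conductor as $\pi_i$. Its Frobenius eigenvalues are the Satake parameters of $\pi_i$, after we identify the coefficient field with $\mathbb C$.

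For a sheaf $\cG$, let $Y(\cG)$ be the multiset of eigenvalues of Frobenius on the invariants of the geometric fundamental group. The next lemma is proved in Subsection \ref{ss:weil}.

\begin{lemma}\label{l:weil}
Let $\cF$ be the direct sum of some of the $\cF_i$.

\textup{(a)} For $\cG=\cF$ or $\cG=\End\cF$, and $d\ge1$,
\[
q^{-d}\sum_{x\in\mathcal C^\circ(\F_{q^d})}\tr(\Fr_x|\cG)=\sum_{y\in Y(\cG)}y^d+O(Dq^{-d/2}).
\]

\textup{(b)} $Y(\End\cF)$ consists of at most $n^2$ numbers of modulus one, with product $\pm1$. It contains $1$ at least as many times as $\cF$ has summands.

\textup{(c)} If $\cF$ is irreducible of rank $n\ge2$, then $Y(\cF)$ is empty, and $Y(\End\cF)$ consists of the $\rho$-th roots of unity, each taken once, for some $\rho\mid n$.
\end{lemma}

\subsection{The group $\SL_2(\F_q[T])$}

\begin{lemma}\label{l:Fq}
Let $\oo=\F_q[T]$ and $\lam=q^j$. Then $PH_\lam$ satisfies Assumption \ref{a:main} with $a=1$, $D=j+2$ and $c=c(q)$.
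\end{lemma}

\begin{proof}
Take $n=2$, $F=\F_q(T)$ and $\nn=j\cdot\infty$. We have $K^\times=\F_q^\times\times T^\Z\times\mathcal U$, where $\mathcal U=\{r:|r-1|<1\}$. Since $q$ is odd, squaring is an isometric bijection of $\mathcal U$. It follows that $X/G_\lam$ is the part of $X_\nn$ on which the determinant has even degree. It also follows that (\ref{e:hecke}) makes sense for monic $m$ of even degree. For prime powers of even degree we define $U_m$ as before, and (\ref{e:U}) holds.

Extension by zero from $X/G_\lam$ to $X_\nn$ commutes with $P$ and with these Hecke operators. The residual spectrum of $X_\nn$ is spanned by $1$ and $(-1)^{\deg\det}$. So on functions in the range of $QH_\lam$, only parameters with all $s_i=1$ occur. Let $\cF=\bigoplus\cF_i$.

With $\Lambda(\ell^e)=\deg\ell$ and $m$ monic, put
\[
V_d=q^{-d}\sum_{\deg m=d}\Lambda(m)(I+U_{m^2})-q^{-2d}\sum_{\deg m=2d}\Lambda(m)U_m.
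\]
Each prime power $m$ of degree $d$ corresponds to $\Lambda(m)$ points $x\in\F_{q^d}$. In this correspondence $U_m$ acts as $\tr(\Fr_x|\cF)$ and $2I+U_{m^2}$ acts as $\tr(\Fr_x|\End\cF)$. By Lemma \ref{l:weil} (a), up to an error $O(Dq^{-d/2})$ the operator $V_d$ acts as
\begin{equation}\label{e:main}
\sum_{y\in Y(\End\cF)}y^d-1-\sum_{y\in Y(\cF)}y^{2d}.
\end{equation}

On a cusp form, (\ref{e:main}) is either $0$ for all $d$ or $(-1)^d$ for all $d$, by Lemma \ref{l:weil} (c).

On an Eisenstein series, $\cF=\chi\oplus\chi^{-1}$ with $\chi$ a unitary character of $K^\times/\F_q^\times$. If $\chi$ is trivial on $\mathcal U$, then $Y(\cF)=\{z,z^{-1}\}$ and $Y(\End\cF)=\{1,1,z^2,z^{-2}\}$ for some $z$. Otherwise both $\chi$ and $\chi^2$ are ramified, so $Y(\cF)$ is empty and $Y(\End\cF)=\{1,1\}$. Either way (\ref{e:main}) equals $1$.

Given $N$, let $d$ be the least integer with $q^d\ge N$, and put
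\[
A_N=\big(I-\tfrac12(V_d+V_{d+1})\big)QH_\lam.
\]
The preceding computation gives (a), and (\ref{e:U}) gives (b) with $a=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gln}}
For $1\le s\le n$ let $\Pi_s$ be the projection onto the part of $L^2(X_\nn)$ where all $s_i\le s$, and let $\Pi_0=P$. We show by downward induction that each $\Pi_s$ satisfies Assumption \ref{a:main}, with $a$ depending only on $n$, and $c$ only on $n$ and $q$. The theorem then follows from Theorem \ref{t:abs}, since $2a\theta<1$ there. For $\Pi_n=I$ there is nothing to prove.

Given $N\ge D^2$, let $d$ be the least positive integer with $q^d\ge N$ and $d\equiv1\pmod n$. By Weil's bound, $\#\mathcal C^\circ(\F_{q^e})\lesssim q^e$ for $e\ge d$.

Let $W_{v,k}$ be the Hecke operator with eigenvalue $(\sum\beta^k)(\sum\beta^{-k})$, where $\beta$ runs over the Satake parameters at $v$. The elementary symmetric functions of the $\beta$, or of the $\beta^{-1}$, are the eigenvalues of the standard Hecke operators. These have norm at most $q_v^{n^2}$ on $L^1$ and on $L^\infty$. By Newton's recursion, $W_{v,k}$ therefore has norm at most $q_v^{a_0k}$ on these spaces, with $a_0=a_0(n)$. For $e\ge d$ put
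\[
b_{s,e}=q^{-se}\sum_{v\in\mathcal C^\circ,\ \deg v\mid e}(\deg v)\,W_{v,\,e/\deg v}.
\]

Consider a parameter with all $s_i\le s$. Let $\cF=\bigoplus_{s_i=s}\cF_i$ and $Y=Y(\End\cF)$. If $x\in\mathcal C^\circ(\F_{q^e})$ lies over $v$, then (\ref{e:satake}) and purity show that $W_{v,e/\deg v}$ acts as
\[
q^{(s-1)e}\big(\tr(\Fr_x|\End\cF)+O(q^{-e/2})\big).
\]
By Lemma \ref{l:weil} (a), $b_{s,kd}$ therefore acts as
\begin{equation}\label{e:pk}
p_k+O(DN^{-1/2}),\qquad p_k=\sum_{y\in Y}y^{kd},\qquad1\le k\le n^2.
\end{equation}

Write $h(z)=\prod_{y\in Y}(1-y^dz)=1+\sum_{k=1}^{n^2}h_kz^k$. By Newton's identities each $h_k$ is a universal polynomial in $p_1,\dots,p_k$. Hence there are universal polynomials $\Phi_s$ such that
\[
\Phi_s(p_1,\dots,p_{n^2})=
\begin{cases}
\prod_{k=1}^{n^2}(1-h_k^2),&s\ge2,\\[2pt]
1-\prod_{k=1}^n\big(1+h'(1)/k\big),&s=1.
\end{cases}
\]
We evaluate them using Lemma \ref{l:weil} (b), (c).

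\smallskip
\noindent{\bf Case a.} $s\ge2$. If no $s_i$ equals $s$, then $h=1$ and $\Phi_s=1$. Otherwise $h$ is nonconstant with leading coefficient $\pm1$, and $\Phi_s=0$.

\smallskip
\noindent{\bf Case b.} $s=1$. If the parameter is not cuspidal, then $\cF$ has at least two summands. So $h$ has a multiple zero at $1$, and $\Phi_1=0$. If it is cuspidal, then $h(z)=1-z^\rho$ because $d\equiv1\pmod\rho$. So $h'(1)=-\rho$, and $\Phi_1=1$.

\smallskip
The quantities in (\ref{e:pk}) are bounded. It follows that $Z=\Phi_s(b_{s,d},\dots,b_{s,n^2d})$ satisfies
\[
\|Z\Pi_s-\Pi_{s-1}\|_{2\to2}\lesssim DN^{-1/2}.
\]
Also $Z$ has norm $O(N^{a_1})$ on $L^1$ and $L^\infty$, and hence on $L^2$, with $a_1=a_1(n)$.

Let $A_{N'}$ be the approximant to $\Pi_s$ at $N'=N^{1+2a_1}$. Then
\[
\|ZA_{N'}-\Pi_{s-1}\|_{2\to2}\lesssim N^{a_1}D(N')^{-1/2}+DN^{-1/2}\lesssim DN^{-1/2},
\]
and $ZA_{N'}$ has norm $O(N^{a_1+a(1+2a_1)})$ on $L^1$ and $L^\infty$. This completes the induction. \qed

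\subsection{Proof of Lemma \ref{l:weil}}\label{ss:weil}
Let $j_v$ be the multiplicity of $v$ in $\nn$. The conductor exponent of $\pi_{i,v}$ is at most $n_ij_v$. This follows from the Godement--Jacquet functional equation applied to the characteristic function of the congruence subgroup, whose Fourier transform is supported where $\operatorname{ord}_v\det\ge-n_ij_v$. So all slopes of the $\cF_i$ at $v$, and hence all slopes of $\cG$, are at most $nj_v$.

The Grothendieck--Ogg--Shafarevich formula now shows that the geometric cohomology group $H^1_c(\cG)$ has dimension $O(D)$. By Deligne's theorem \cite[\S3.3]{D80}, the eigenvalues of Frobenius on $H^0_c$ and $H^1_c$ have modulus at most $q^{1/2}$. Since $\cG$ is geometrically semisimple, the eigenvalues on $H^2_c$ are the numbers $qy$ with $y\in Y(\cG)$. The Grothendieck--Lefschetz trace formula gives (a).

The geometric invariants of $\End\cF$ form a semisimple algebra, which is pure of weight zero. Frobenius preserves its nondegenerate trace form, and so has determinant $\pm1$. It also fixes the projection onto each summand of $\cF$. This proves (b).

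The quotient of the Weil group by the geometric fundamental group is infinite cyclic. By Clifford theory, an irreducible $\cF$ is therefore geometrically a sum of $\rho$ pairwise nonisomorphic irreducible sheaves, permuted cyclically by Frobenius. None of them is trivial when the rank exceeds one. This proves (c). \qed

\section{$L^\infty$ estimates}\label{s:inf}

In this section and the next, $\oo$ is either ring and no hypothesis is assumed. Let $\mathcal K$ be $\mathrm{SO}(2)$ or $\SL_2(\F_q[[1/T]])$, and let $a(r)=\operatorname{diag}(r,r^{-1})$. By reduction theory, $X$ is covered by the set
\[
\mathfrak S=\{u(\xi)a(r)\kappa:\ \xi\in K,\ |r|\ge\tfrac12,\ \kappa\in\mathcal K\}.
\]

\begin{lemma}\label{l:sup}
Let $f\in L^2(X)$ and $h=EH_\lam f$. Then
\begin{equation}\label{e:sup}
|h(g)-h_0(g)|\lesssim\lam(\log\lam)^3\|f\|_2,\qquad g\in\mathfrak S.
\end{equation}
Moreover $|h_0(g)|\lesssim\lam\|f\|_2$ for $g$ in any fixed compact subset of $G$.
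\end{lemma}

This lemma implies Theorem \ref{t:sl2} (ii). Indeed, $h_0=(H_\lam f)_0-\int_Xf$ is bounded by $2\|f\|_\infty$, so $\|EH_\lam\|_{\infty\to\infty}\lesssim\lam(\log\lam)^3$. The claim follows from $P=Q-E$ and duality.

\subsection{Siegel transforms}
For $B\in C_0^\infty(K^2\setminus0)$ put
\[
SB(x)=\sum_{v\in x\text{ primitive}}B(v),\qquad\Theta B(x)=\sum_{v\in x\setminus0}B(v).
\]
The adjoint of $S$ is a constant multiple of the constant term map $f\mapsto f_0$, where $f_0(g)$ is viewed as a function of $(0,1)g$. We use the Plancherel formula for the continuous spectrum in the following form, see \cite[Ch.~XIII]{Lang} and \cite{MW95}. The map $QS$ extends to a bounded $G$-equivariant map $L^2(K^2)\to L^2(X)$, and for some constant $c_0>0$,
\begin{equation}\label{e:planch}
E=QSW,\qquad W=c_0(QS)^*.
\end{equation}

If $\oo=\Z$, put $\|B\|_{(k)}=\|(1+\cL/\lam^2)^{k/2}B\|_2$. If $\oo=\F_q[T]$, we consider only $G_\lam$-invariant $B$ and put $\|B\|_{(k)}=\|B\|_2$. Let $\psi$ be an additive character of $K$ for which $\oo$ is self-dual, give $K/\oo$ measure one, and let
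\[
B^\sharp(y_1,y_2)=\int_KB(y_1,t)\psi(-y_2t)\,dt.
\]
The proof of the following sampling inequality is deferred to Subsection \ref{ss:sample}.

\begin{lemma}\label{l:sample}
For $|r|\ge\frac12$,
\[
\sum_{l,m\in\oo\setminus0}|r|\,|B^\sharp(lr,mr)|\lesssim\lam(\log\lam)^2\|B\|_{(3)}.
\]
\end{lemma}

The unitary dilations $\delta_rB(v)=|r|B(rv)$ commute with $G$. If $\oo=\Z$, let $\cD$ be the generator of $t\mapsto\delta_{e^t}$. Then $\Omega=1-\cD^2$ on $L^2(\R^2)$, so
\begin{equation}\label{e:D}
\|\cD B\|_2\le\|\cL^{1/2}B\|_2.
\end{equation}
If $\oo=\F_q[T]$ and $|r-1|\le1/\lam$, then $\delta_rB=B$. This holds because $rv=v\kappa^{-1}a(r)\kappa$ for a suitable $\kappa\in\mathcal K$, and $G_\lam$ is normal in $\mathcal K$.

\subsection{Proof of Lemma \ref{l:sup}}
Since $H_\lam$ commutes with $\mathcal K$, we may take $g=u(\xi)a(r)$ in (\ref{e:sup}). Poisson summation in the second coordinate gives
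\[
\Theta B(g)-(\Theta B)_0(g)=|r|\sum_{l,m\ne0}B^\sharp(lr,mr)\psi(lm\xi).
\]
The right side is bounded by Lemma \ref{l:sample}.

By M\"obius inversion, $SB=\sum_k\mu(k)|k|^{-1}\Theta(\delta_kB)$, where $k$ is positive or monic. This sum is locally finite on $X$. For $\eta>0$ the series
\[
B_\eta=\sum_k\mu(k)|k|^{-1-\eta}\delta_kB
\]
converges absolutely in $\|\cdot\|_{(3)}$. Applying the bound for $\Theta$ to its partial sums, and then letting $\eta\to0$, we obtain
\begin{equation}\label{e:SB}
|SB(g)-(SB)_0(g)|\lesssim\lam(\log\lam)^2\sup_{0<\eta<1}\|B_\eta\|_{(3)}.
\end{equation}

We claim that $\|B_\eta\|_{(3)}\lesssim(\log\lam)\|B\|_{(4)}$. If $\oo=\Z$, then $B_\eta=\zeta(1+\eta-\cD)^{-1}B$. The claim follows from (\ref{e:D}) and the classical bound
\[
|\zeta(1+\eta+i\tau)|^{-1}\lesssim\log(2+|\tau|)\lesssim(\log\lam)(1+|\tau|/\lam).
\]
If $\oo=\F_q[T]$ and $\lam=q^j$, we must bound $|L(1+\eta,\chi)|^{-1}$. Here $L(s,\chi)=\sum_k\chi(k)|k|^{-s}$, and $\chi$ is a unitary character of $K^\times$ that is trivial on $\{|r-1|\le1/\lam\}$. If $\chi$ is trivial on $\mathcal U$, then $L(1+\eta,\chi)^{-1}=1-\chi(T)q^{-\eta}$. Otherwise Weil's bound, which is the rank one case of Lemma \ref{l:weil} (a), gives
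\[
|\log L(1+\eta,\chi)|\le\sum_{d\ge1}\frac{\min(1,Cjq^{-d/2})}d\le\log\log(j+2)+O(1).
\]
This proves the claim.

By (\ref{e:planch}), $h=QSB$ with $B=H_\lam Wf$, and $\|B\|_{(4)}\lesssim\|f\|_2$. We can approximate $B$ in $\|\cdot\|_{(4)}$ by functions in $C_0^\infty(K^2\setminus0)$. For $\oo=\Z$ this holds because a dense $G$-invariant space of smooth vectors is dense in the smooth topology \cite{P72}. The images under $QS$ converge to $h$ locally uniformly, by the Sobolev inequality or by $G_\lam$-invariance. So (\ref{e:SB}) gives (\ref{e:sup}).

Finally, $h_0(g)$ is a constant multiple of $B((0,1)g)$. As $G$ acts transitively on $K^2\setminus0$, we have $|B|\lesssim\lam\|B\|_{(2)}$ on compact subsets of $K^2\setminus0$. This follows from the Sobolev inequality on discs of radius $1/\lam$, or from $G_\lam$-invariance. \qed

\subsection{Proof of Lemma \ref{l:sample}}\label{ss:sample}
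The operators $u(\xi)$, $a(r)$ and $\delta_r$ send $B^\sharp(y_1,y_2)$ to
\begin{equation}\label{e:act}
\psi(\xi y_1y_2)B^\sharp(y_1,y_2),\qquad|r|B^\sharp(ry_1,ry_2),\qquad B^\sharp(ry_1,y_2/r)
\end{equation}
respectively.

\smallskip
\noindent{\bf Case a.} $\oo=\F_q[T]$. By (\ref{e:act}), $B^\sharp$ is supported where $|y_1y_2|\lesssim\lam$. Since $q$ is odd, it is also unchanged when either variable is multiplied by an element within $1/\lam$ of $1$. So $B^\sharp$ is constant on a box about $(lr,mr)$ of measure $\asymp|lm||r|^2\lam^{-2}$. Only terms with $|l|,|m|\lesssim\lam$ contribute, and their boxes have bounded overlap. By the Cauchy--Schwarz inequality the sum is
\[
\lesssim\lam\Big(\sum_{0<|l|,|m|\lesssim\lam}|lm|^{-1}\Big)^{1/2}\|B\|_2\lesssim\lam(\log\lam)\|B\|_2.
\]

\noindent{\bf Case b.} $\oo=\Z$. The four quadrants are treated alike, so let $l,m,r>0$. Put $\Psi(t_1,t_2)=e^{(t_1+t_2)/2}B^\sharp(e^{t_1},e^{t_2})$, so that $\|\Psi\|_2\le\|B\|_2$. The sum becomes
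\begin{equation}\label{e:sumPsi}
\sum_{l,m\ge1}(lm)^{-1/2}|\Psi(\log lr,\log mr)|.
\end{equation}
By (\ref{e:act}), the operators $\frac12(X_2+X_3)$, $X_1$ and $\cD$ act on $\Psi$ as $2\pi ie^{t_1+t_2}$, $\partial_1+\partial_2$ and $\partial_1-\partial_2$.

In any unitary representation, a product of $k$ of the $X_i$ is dominated by $(1+\cL)^{k/2}$, see \cite{N59}. Together with (\ref{e:D}) this gives
\[
\big\|(1+e^{t_1+t_2}/\lam)\Psi^*\big\|_2\lesssim\|B\|_{(3)},\qquad
\Psi^*:=\sum_{i,k\in\{0,1\}}\lam^{-i-k}|\partial_1^i\partial_2^k\Psi|.
\]
The value of $|\Psi|^2$ at a point is at most $C\lam^2$ times the integral of $(\Psi^*)^2$ over the square of side $1/\lam$ about that point.

Consider a dyadic block $l\asymp L_1$, $m\asymp L_2$. The squares about the points in (\ref{e:sumPsi}) have overlap
\[
\lesssim(1+L_1/\lam)(1+L_2/\lam)\lesssim1+L_1L_2/\lam,
\]
and $e^{t_1+t_2}\gtrsim L_1L_2$ on them. By the Cauchy--Schwarz inequality the block contributes $O\big(\lam(1+L_1L_2/\lam)^{-1/2}\|B\|_{(3)}\big)$. Summing over dyadic $L_1,L_2\ge1$ proves the lemma. \qed

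\section{Lower bounds}\label{s:low}

We test $E$ against a Siegel transform that is large near the lattice $x_0=\oo^2$ but small in $L^3$. Give $K^2$ the maximum norm. Let $M$ be large, and a power of $q$ if $\oo=\F_q[T]$. Let $\mathcal P$ be the set of primitive $z\in\oo^2$ with $M/2\le|z|\le M$, so that $\#\mathcal P\asymp M^2$. Put $\eta=1/(10M)$ and
\[
\nu(x)=\#\{v\in x\text{ primitive}:\ |v-z|\le\eta\text{ for some }z\in\mathcal P\}.
\]

\begin{lemma}\label{l:moment}
For every $\eps>0$ we have $\|\nu\|_3\lesssim M^\eps$.
\end{lemma}

\subsection{Proof of Theorem \ref{t:sl2} (i)}
Choose $M\asymp\lam^{1/2}$ with $80M^2\le\lam$. For $g\in G_\lam G_\lam$ and $z\in\mathcal P$ we have $|zg-z|\le8M/\lam\le\eta$, so $\nu(x_0g)\ge\#\mathcal P\gtrsim\lam$. Now $H_\lam$ is convolution with a probability measure that gives mass $\gtrsim1$ to $G_\lam$. Hence $H_\lam\nu\gtrsim\lam$ on $x_0G_\lam$, which is a set of measure $\asymp\lam^{-3}$.

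Let $\varphi$ be the characteristic function of this set divided by its measure, and let $h=EH_\lam\varphi$. Unfolding shows that $\nu$ is orthogonal to the cusp forms, so $E\nu=\nu-\int_X\nu$. Therefore
\[
\langle h,\nu\rangle=\langle\varphi,H_\lam\nu\rangle-\int_X\nu\gtrsim\lam.
\]
By Lemma \ref{l:moment} and H\"older's inequality, $\|h\|_{3/2}\gtrsim\lam^{1-\eps}$.

On the other hand, Lemma \ref{l:sup} gives $|\langle h,f\rangle|=|\langle\varphi,EH_\lam f\rangle|\lesssim\lam^{1+\eps}\|f\|_2$ for all $f$. Thus $\|h\|_2\lesssim\lam^{1+\eps}$. Since $\|h\|_{3/2}^3\le\|h\|_1\|h\|_2^2$, we conclude that $\|h\|_1\gtrsim\lam^{1-5\eps}$.

For $1\le p<\frac32$ it follows that
\[
\|EH_\lam\|_{p\to p}\ge\frac{\|h\|_1}{\|\varphi\|_p}\gtrsim\lam^{1-5\eps-3(1-1/p)}=\lam^{\sigma(p)-5\eps}.
\]
The operator $PH_\lam+EH_\lam=QH_\lam$ has norm at most $2$, so (i) holds for these $p$. By duality it holds for $p>3$.

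In particular $P\ne0$. For $\frac32\le p\le3$, duality and interpolation then give $\|PH_\lam\|_{p\to p}\ge\|PH_\lam\|_{2\to2}$, and the right side tends to $1$. \qed

\subsection{Proof of Lemma \ref{l:moment}}
Parallel primitive vectors of a lattice differ by a unit. So $\nu^3\lesssim1+\nu_3$, where $\nu_3(x)$ is the number of triples of pairwise nonparallel vectors counted by $\nu(x)$.

Let $(v_1,v_2,v_3)$ be such a triple, with $|v_i-z_i|\le\eta$ and $z_i\in\mathcal P$. Then
\[
|\det(v_i,v_k)-\det(z_i,z_k)|\le4M\eta+2\eta^2<1.
\]
Both determinants lie in $\oo$, so they are equal. Hence there is a unique $g\in G$ with $v_i=z_ig$ for $i=1,2$, and Cramer's rule gives $v_3=z_3g$ as well. Thus $x=x'g$, where the lattice $x'\in X$ contains $z_1,z_2,z_3$, and $g$ belongs to
\[
\mathcal V(z_1,z_2)=\{g\in G:\ |z_ig-z_i|\le\eta,\ i=1,2\}.
\]
Unfolding the integral, as for the second moment in \cite{S60}, we get
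\begin{equation}\label{e:unfold}
\int_X\nu_3\lesssim\sum_{z_1,z_2,z_3}\#\{x'\in X:\ z_1,z_2,z_3\in x'\}\,\operatorname{vol}\mathcal V(z_1,z_2).
\end{equation}
The sum is over pairwise nonparallel triples in $\mathcal P$. Put $\Delta=\det(z_1,z_2)$.

We first bound the volume. The stabilizer of $z_1$ consists of the maps $v\mapsto v+t\det(z_1,v)z_1$ with $t\in K$. In the coordinates $v_1=z_1g$ and $t$, Haar measure is a fixed multiple of $dv_1\,dt$. For fixed $v_1$, the vector $z_2g$ is an affine function of $t$ with derivative $\Delta v_1$. Hence
\[
\operatorname{vol}\mathcal V(z_1,z_2)\lesssim\eta^2\cdot\frac{\eta}{|\Delta|M}\asymp\frac1{M^4|\Delta|}.
\]

Next we count the lattices. The $z_i$ span a sublattice of $\oo^2$ whose index $e$ is the greatest common divisor of the three determinants. Each $x'$ in (\ref{e:unfold}) contains this sublattice with the same index. By the divisor bound, the number of such $x'$ is at most $\sum_{k\mid e}|k|\lesssim|e|M^\eps$.

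Finally, fix $z_1$. A vector $z\in\mathcal P$ is determined modulo $\oo z_1$ by $\det(z_1,z)$, and $|z_1|\asymp M$. So this determinant takes each value $O(1)$ times, and its absolute value is at most $2M^2$. Consequently $\sum_{z_2}|\Delta|^{-1}\lesssim\log M$. For the same reason, each of the $O(M^\eps)$ divisors $e$ of $\Delta$ arises from $O(M^2/|e|)$ choices of $z_3$. Summing over the $O(M^2)$ choices of $z_1$, we find that (\ref{e:unfold}) is
\[
\lesssim M^{-4}\cdot M^2\cdot\log M\cdot M^{2+2\eps}\lesssim M^{3\eps}.
\]
This proves the lemma. \qed

\end{document}
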